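\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\cost}{cost}

\title{Approximation Algorithms for Balanced Partitioning\\ of Hypergraphs and Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Balanced Partitioning asks for the cheapest way to break an instance into pieces that each carry at most a $1/k$ fraction of its weight. For undirected graphs, Krauthgamer, Naor, and Schwartz (2009) gave a bicriteria $O(\sqrt{\log n\log k})$ approximation. We obtain the same guarantee for hypergraphs with hyperedges of any size and for vertex separators. For directed graphs, we obtain $O(\sqrt{\log n\log k}+\log k\log\log k)$, which is $O(\sqrt{\log n\log k})$ whenever $k\le n^{1/(\log\log n)^2}$. We also give an $O(\sqrt{\log n\log k})$ approximation for Group Feedback Vertex Set over groups of order $k\le n$.

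The algorithms rest on one construction for metrics of negative type: a random ordered partition that rarely splits a set of small diameter, and separates any two distant points with probability $1-1/k$. Its distortion is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

We study two partitioning problems. In both, $k\ge2$ is an integer, hyperedges or arcs have nonnegative costs $c$, and the $n$ vertices have nonnegative weights $w$. We assume that $w(V)=1$ and that $w(u)\le 1/k$ for all $u$. In particular, $k\le n$.

\begin{problem}[Hypergraph Balanced Partitioning]
Given a hypergraph $(V,E)$, partition $V$ into parts of weight at most $1/k$ so as to minimize the total cost of the hyperedges that meet more than one part.
\end{problem}

\begin{problem}[Directed Balanced Partitioning]
Given a directed graph $(V,E)$, delete a set of arcs of minimum cost so that every strongly connected component has weight at most $1/k$.
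\end{problem}

The first problem models circuit partitioning, where a net is paid for once if it leaves a block. The second interpolates between Directed Balanced Separator ($k=2$) and Feedback Arc Set ($k=n$, uniform weights). As is customary, we allow the pieces to be slightly heavier than $1/k$, and compare the cost with the optimum $\OPT$ for the original bound.

For undirected graphs, Even, Naor, Rao, and Schieber~\cite{ENRS99} gave an $O(\log n)$ approximation. Arora, Rao, and Vazirani~\cite{ARV} obtained $O(\sqrt{\log n})$ for balanced cuts. Krauthgamer, Naor, and Schwartz~\cite{KNS} then obtained $O(\sqrt{\log n\log k})$ for general $k$; see also~\cite{BFK}.

The result of~\cite{ARV} was extended to vertex cuts~\cite{FHL} and directed cuts~\cite{ACMM}. To our knowledge, the result of~\cite{KNS} has had no such extension. Recursive bisection gives $O(\sqrt{\log n}\,\log k)$ for both of our problems. Linear programming gives $O(\log n)$ for hypergraphs and $O(\log n\log\log n)$ for directed graphs~\cite{ENRS99,ENRS00}. Replacing hyperedges by stars and applying~\cite{KNS} loses an additional factor proportional to the hyperedge size. We prove the following theorems.

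\begin{theorem}\label{thm:hyper}
For every fixed $\eps\in(0,1]$, there is a randomized polynomial-time algorithm for Hypergraph Balanced Partitioning that finds parts of weight at most $(1+\eps)/k$ at cost
\[
O_\eps\big(\sqrt{\log n\log k}\big)\cdot\OPT .
\]
\end{theorem}

\begin{theorem}\label{thm:dir}
For every fixed $\eps\in(0,1]$, there is a randomized polynomial-time algorithm for Directed Balanced Partitioning that leaves components of weight at most $(1+\eps)/k$ at cost
\[
O_\eps\big(\sqrt{\log n\log k}+\log k\,\log\log (4k)\big)\cdot\OPT .
\]
\end{theorem}

Both theorems improve the earlier bounds throughout the range $\omega(1)\le k\le n^{o(1)}$. Theorem~\ref{thm:hyper} matches the bound of~\cite{KNS} for every $k$. Theorem~\ref{thm:dir} matches it for $k\le n^{1/(\log\log n)^2}$. We do not remove its second term for larger $k$, and it gives no improvement for Feedback Arc Set.

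If at most $k$ parts are required, apply Theorem~\ref{thm:hyper} with $\eps=1$ and repeatedly merge two parts of weight at most $1/k$. This leaves at most $k$ parts, each of weight at most $2/k$.

\paragraph{Vertex Deletion Problems.}
Our method also applies when the costs are on vertices.

\begin{theorem}\label{thm:vertex}
The guarantee of Theorem~\ref{thm:hyper} holds for the problem of deleting a minimum-cost set of vertices from a graph so that every remaining component has weight at most $1/k$.
\end{theorem}

\begin{problem}[Group Feedback Vertex Set]
We are given a group $\Gamma$ and a loopless graph with vertex costs. Each edge $(u,v)$ has a fixed orientation and carries an element $\gamma_{uv}\in\Gamma$. Delete a minimum-cost set of vertices so that the others have a labeling $\ell$ with $\ell(v)=\ell(u)\gamma_{uv}$ on every remaining edge.
\end{problem}

This problem contains Odd Cycle Transversal. Region growing gives an $O(\log n)$ approximation. For $|\Gamma|=k$, the Strong Unique Games algorithm of Ghoshal and Louis~\cite{GL} gives $\tilde O(k^2)\sqrt{\log n}$ with unit costs. The next theorem matches the bound known for edge deletion~\cite{CMM}.

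\begin{theorem}\label{thm:group}
Group Feedback Vertex Set with $2\le|\Gamma|=k\le n$ has a randomized polynomial-time $O(\sqrt{\log n\log k})$ approximation algorithm.
\end{theorem}

\noindent\textbf{Techniques.}
We solve a semidefinite program (SDP) and round it by repeatedly removing a random set of vertices. This is the scheme of Kleinberg and Tardos~\cite{KT}, and of the orthogonal separators of Chlamt\'a\v{c}, Makarychev, and Makarychev~\cite{CMM}. To protect a whole hyperedge at once, we threshold a single Lipschitz function, a device used for this purpose by Louis and Makarychev~\cite{LM}. Their separators compare the probability of cutting a hyperedge with the probability of containing one fixed vertex. They showed that this normalization forces a loss linear in the separation parameter. We compare instead with the probability of \emph{meeting} the hyperedge, which suffices for a partition.

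The main task is to find the Lipschitz function. A Gaussian projection $u\mapsto\ip g{\bar u}$ separates distant points well, but its Lipschitz constant with respect to $d(u,v)=\|\bar u-\bar v\|^2$ may be arbitrarily large. We replace it by its McShane--Whitney envelope
\[
\phi_g(u)=\max_v\big(\ip g{\bar v}-\lambda\, d(u,v)\big),\qquad \lambda\approx\sqrt{\log n}.
\]
The difference $\phi_g(u)-\ip g{\bar u}$ can be large. However, the maximum is attained near $u$, so this difference is concentrated around its mean, and the means cancel in the relevant ratio of probabilities. We include $u$ with probability proportional to $e^{t\phi_g(u)}$, where $t\approx\sqrt{\log k}$. The resulting distortion is $t\lambda$.

For constant $k$, this is a form of the structure theorem of~\cite{ARV}, and we claim no new result there. Concentration of Gaussian maxima over metric balls is also the tool behind the known proofs of that theorem~\cite{ARV,Lee,Sherman,Rothvoss}. Exponentially distributed thresholds are standard in metric decompositions~\cite{Bartal,MPX}.

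In a directed graph, the SDP does not supply a single metric in which all balls are light. We build a new metric for each piece from the relative positions of its vertices. If some ball is heavy, we split the piece by Seymour's region growing~\cite{Seymour}. Otherwise, one application of our partition finishes the piece.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} gives the hypergraph relaxation and defines our separators. Section~\ref{sec:hyper} uses them to prove Theorem~\ref{thm:hyper}, and Section~\ref{sec:gen} constructs them. Sections~\ref{sec:dir}, \ref{sec:vertex}, and~\ref{sec:group} prove Theorems~\ref{thm:dir}, \ref{thm:vertex}, and~\ref{thm:group}. Section~\ref{sec:lower} shows that the distortion is optimal.

\section{Preliminaries}\label{sec:prelim}

A \emph{negative type system} on a finite set $X$ assigns to each $u\in X$ a vector $\bar u$ in the Euclidean unit ball, so that $d(u,v)=\|\bar u-\bar v\|^2$ satisfies the triangle inequality. Distinct points may have equal vectors. We write $\Ball(u,r)=\{v\in X:d(u,v)\le r\}$. As usual, we ignore the exponentially small errors in solving SDPs and sampling real numbers.

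\subsection{SDP Relaxation for Hypergraph Balanced Partitioning}

We use the relaxation of~\cite{KNS}, with each hyperedge paying for its diameter:
\begin{align}
\text{minimize}\quad&\sum_{e\in E}c_e\max_{u,v\in e}d(u,v)\notag\\
\text{subject to}\quad&\{\bar u\}\text{ is a negative type system on $V$ with } d\le1,\notag\\
&\sum_{v\in V}w(v)\big(1-d(u,v)\big)\le 1/k\qquad\text{for all }u\in V.\label{eq:spread}
\end{align}
Given a feasible partition, map part $i$ to $e_i/\sqrt2$, where the $e_i$ are orthonormal. Then $d$ is $0$ within parts and $1$ between parts. Hence the SDP value is at most $\OPT$.

\subsection{Padded Separators}

To treat arcs and hyperedges together, we add a \emph{potential} $p:X\to[0,1]$ and define
\[
\vec d(u,v)=d(u,v)+p(u)-p(v).
\]
In undirected problems, we take $p=0$.

\begin{definition}[Padded Separators]\label{def:sep}
Consider a negative type system with a potential. A random set $S\subseteq X$ is a \emph{padded $K$-separator} with distortion $D$, threshold $\Delta$, and scale $\alpha>0$ if the following hold.
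\begin{enumerate}
\item $\Pr(u\in S)\ge\alpha$ for all $u$.
\item If $d(u,v)\ge\Delta$, then
\[
\Pr(u,v\in S)\le \frac1K\sqrt{\Pr(u\in S)\Pr(v\in S)}.
\]
\item If $A,B\subseteq X$ are nonempty, $r\ge0$, and $\vec d\le r$ on $A\times B$, then
\[
\Pr(B\subseteq S\mid A\cap S\ne\varnothing)\ge e^{-Dr}.
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:sep}
Let $|X|\le n$, where $n\ge2$, and let $K\ge2$ and $\Delta\in(0,1]$. For every negative type system on $X$ and every potential, one can sample in polynomial time a padded $K$-separator with threshold $\Delta$, distortion
\[
D=O\big(\Delta^{-2}\sqrt{\log K\,\log(nK)}\big),
\]
and scale $\alpha\ge \frac12e^{-2D}$.
\end{theorem}

We prove this theorem in Section~\ref{sec:gen}. In our applications, $\Delta$ is fixed and $K$ is polynomial in $n$. Then $D=O(\sqrt{\log n\log K})$ and $1/\alpha$ is polynomial in $n$.

\section{Algorithm for Hypergraph Balanced Partitioning}\label{sec:hyper}

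Sample independent padded $K$-separators $S_1,S_2,\dots$, and let $\tau(u)$ be the first index $i$ with $u\in S_i$. The expected number of samples needed to define $\tau$ is at most $|X|/\alpha$. We call the sets $\tau^{-1}(i)$ \emph{levels}. They form an ordered partition of $X$.

\begin{lemma}\label{lem:levels}
The levels have the following properties.
\begin{enumerate}
\item If $d(u,v)\ge\Delta$, then $\Pr(\tau(u)=\tau(v))\le1/K$.
\item If $r\ge0$ and $\vec d\le r$ on $A\times B$, then $\Pr(\min_A\tau<\max_B\tau)\le Dr$.
\item Suppose that $w(X)\le1$, that every ball of radius $\Delta$ has weight at most $(1+\eps/2)/k$, and that $K=8k^2/\eps$. Then the probability that some level has weight greater than $(1+\eps)/k$ is at most $w(X)/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Consider the first sample that meets $\{u,v\}$. It contains both points with probability $\Pr(u,v\in S)/\Pr(u\in S\text{ or }v\in S)$. By property~2 of Definition~\ref{def:sep}, this is at most $1/K$.

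2. If the first sample that meets $A$ contains $B$, then $\max_B\tau\le\min_A\tau$. By property~3, it contains $B$ with probability at least $e^{-Dr}\ge1-Dr$.

3. Call a level \emph{heavy} if its weight exceeds $(1+\eps)/k$. If $u$ lies in a heavy level, then that level has weight more than $\eps/(2k)$ outside $\Ball(u,\Delta)$. By item~1, the expected weight outside this ball in the level of $u$ is at most $1/K$. Markov's inequality shows that $u$ lies in a heavy level with probability at most $2k/(\eps K)=1/(4k)$. So the expected total weight of heavy levels is at most $w(X)/(4k)$. Each heavy level weighs more than $1/k$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Solve the SDP. Set $p=0$, $\Delta=\eps/4$, and $K=8k^2/\eps$, and output the levels. By~\eqref{eq:spread} and $d\le1$, every ball of radius $\Delta$ has weight at most
\[
\frac1{k(1-\Delta)}\le\frac{1+\eps/2}k .
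\]
Thus all levels meet the weight bound with probability at least $3/4$.

Apply item~2 of Lemma~\ref{lem:levels} with $A=B=e$. It shows that hyperedge $e$ is cut with probability at most $D\max_{u,v\in e}d(u,v)$. The expected cost is therefore at most $D\cdot\OPT$. With probability at least $1/2$, the weight bound holds and the cost is at most $4D\cdot\OPT$. Here $D=O_\eps(\sqrt{\log n\log k})$. Repeating the algorithm and keeping the cheapest valid partition makes the failure probability exponentially small.
\end{proof}

\section{Generating Padded Separators}\label{sec:gen}

Let $g$ be a standard Gaussian vector. We use two facts. The first is the shift formula: for every vector $a$ and nonnegative measurable function $f$,
\begin{equation}\label{eq:shift}
\E\big[e^{\ip ga}f(g)\big]=e^{\|a\|^2/2}\,\E f(g+a).
\end{equation}
The second is Gaussian concentration~\cite[Theorem 5.5]{BLM}. If $Y$ is $\eta$-Lipschitz, then
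\begin{equation}\label{eq:conc}
\E e^{s(Y(g)-\E Y)}\le e^{s^2\eta^2/2}\qquad\text{for all real }s.
\end{equation}
In particular, $\Pr(Y(g)<\E Y-2\eta)\le e^{-2}<1/4$.

Set
\[
t=4\sqrt{\frac{\ln(2K)}{\Delta}},\qquad \eta=\frac\Delta{80},\qquad R=t+4\sqrt{\ln n},\qquad \lambda=\frac R\eta,\qquad D=t\lambda .
\]
Then $t\ge1$, and $D$ satisfies the bound in Theorem~\ref{thm:sep}. Let $\mathcal G$ be the set of vectors $g$ such that
\[
\ip g{a-b}\le R\,\|a-b\|\qquad\text{for all }a,b\in\{\bar u:u\in X\}\cup\{0\}.
\]
By the Gaussian tail bound and a union bound, these inequalities hold with $R-t$ in place of $R$, except with probability $(n+1)^2n^{-8}\le1/4$. Consequently,
\begin{equation}\label{eq:good}
\Pr(g+tz\in\mathcal G)\ge3/4\qquad\text{whenever }\|z\|\le1.
\end{equation}

The algorithm is as follows.
\begin{enumerate}
\item Sample $g$. If $g\notin\mathcal G$, return $S=\varnothing$ and put $F_g=0$.
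\item For each $u\in X$, compute
\[
\phi_g(u)=\max_{v\in X}\big(\ip g{\bar v}-\lambda d(u,v)\big),\qquad
F_g(u)=\exp\big(t(\phi_g(u)-R)+D(p(u)-1)\big).
\]
\item Sample $\theta$ uniformly from $(0,1)$, and return $S=\{u:F_g(u)\ge\theta\}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
We check the three properties of Definition~\ref{def:sep}.

\smallskip
\noindent\textbf{Property 1.}
For $g\in\mathcal G$, we have $-R\le\ip g{\bar u}\le\phi_g(u)\le R$. Hence $e^{-2tR-D}\le F_g(u)\le1$. Since $2tR\le D$, \eqref{eq:good} gives
\[
\Pr(u\in S)=\E F_g(u)\ge\tfrac12e^{-2D}.
\]

\noindent\textbf{Property 2.}
Define
\[
Y_u(g)=\max_{v:\ \|\bar v-\bar u\|\le\eta}\big(\ip g{\bar v-\bar u}-\lambda d(u,v)\big),\qquad m_u=\E Y_u(g).
\]
The function $Y_u$ is a maximum of affine functions whose gradients have norm at most $\eta$. So it is $\eta$-Lipschitz in $g$.

If $g\in\mathcal G$ and $\|\bar v-\bar u\|>\eta$, then
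\[
\ip g{\bar v-\bar u}\le R\|\bar v-\bar u\|<\lambda d(u,v).
\]
Such a point $v$ gives a smaller value than $v=u$ in the definition of $\phi_g(u)$. Therefore $\phi_g(u)=\ip g{\bar u}+Y_u(g)$ on $\mathcal G$, and
\[
F_g(u)=C_u\,G_u(g),\qquad\text{where}\quad G_u(g)=\mathbf 1_{\mathcal G}(g)\,e^{t\ip g{\bar u}+tY_u(g)}
\]
and $C_u>0$ does not depend on $g$. We have $\Pr(u,v\in S)=\E\min(F_g(u),F_g(v))$, and a minimum is at most the geometric mean. Thus
\begin{equation}\label{eq:ratio}
\frac{\Pr(u,v\in S)}{\sqrt{\Pr(u\in S)\Pr(v\in S)}}\le\frac{\E\sqrt{G_uG_v}}{\sqrt{\E G_u\,\E G_v}} .
\end{equation}

We first bound the numerator on the right. Let $z=(\bar u+\bar v)/2$ and $Y=(Y_u+Y_v)/2$. Then $\|z\|\le1$ and $Y$ is $\eta$-Lipschitz. Drop the indicator, apply~\eqref{eq:shift}, and then use $Y(g+tz)\le Y(g)+\eta t$ and~\eqref{eq:conc}:
\[
\E\sqrt{G_uG_v}\le e^{t^2\|z\|^2/2}\,\E e^{tY(g+tz)}
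\le\exp\Big(\frac{t^2\|z\|^2}2+\frac{t(m_u+m_v)}2+\eta t^2+\frac{\eta^2t^2}2\Big).
\]

For the denominator, \eqref{eq:shift} gives
\[
\E G_u=e^{t^2\|\bar u\|^2/2}\;\E\big[\mathbf 1_{\mathcal G}(g+t\bar u)\,e^{tY_u(g+t\bar u)}\big].
\]
With probability at least $1/2$, both $g+t\bar u\in\mathcal G$ and $Y_u(g)\ge m_u-2\eta$. On this event, $Y_u(g+t\bar u)\ge m_u-2\eta-\eta t$. Hence
\[
\E G_u\ge\frac12\exp\Big(\frac{t^2\|\bar u\|^2}2+tm_u-2\eta t-\eta t^2\Big),
\]
and the same holds for $v$.

The terms $m_u$ and $m_v$ cancel in~\eqref{eq:ratio}. Also,
\[
\frac{\|z\|^2}2-\frac{\|\bar u\|^2+\|\bar v\|^2}4=-\frac{d(u,v)}8 .
\]
Since $t\ge1$ and $\eta\le1$, the remaining error terms add up to at most $5\eta t^2$. For $d(u,v)\ge\Delta$, the ratio is therefore at most
\[
2\exp\big(-t^2\Delta/8+5\eta t^2\big)=2\exp\big(-t^2\Delta/16\big)=1/K .
\]

\noindent\textbf{Property 3.}
The triangle inequality for $d$ gives $\phi_g(u)-\phi_g(v)\le\lambda d(u,v)$. So for $g\in\mathcal G$,
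\[
\ln F_g(u)-\ln F_g(v)\le D\,\vec d(u,v).
\]
It follows that $\min_BF_g\ge e^{-Dr}\max_AF_g$. Condition on $g$ and on the event that $S$ meets $A$. Then $\theta$ is uniform on $(0,\max_AF_g)$, so $\theta\le\min_BF_g$ with probability at least $e^{-Dr}$. In that case $B\subseteq S$.
\end{proof}

\section{Algorithm for Directed Balanced Partitioning}\label{sec:dir}

\subsection{SDP Relaxation}

For every vertex $z$, called a \emph{pivot}, the relaxation has a negative type system $\{\bar u^z\}_{u\in V}$ with distances $d^z\le1$, and a potential $p^z:V\to[0,1]$. It also has variables $x_{uv}\ge0$ for arcs and $s_{uv}\ge0$ for pairs of vertices. We minimize $\sum_{(u,v)\in E}c_{uv}x_{uv}$ subject to
\begin{align}
d^z(u,v)+p^z(u)-p^z(v)&\le2x_{uv}&&\text{for all }(u,v)\in E,\ z\in V,\label{eq:arc}\\
d^z(u,v)+d^u(v,z)+d^v(z,u)&\ge1-s_{uv}&&\text{for all }u,v,z\in V,\label{eq:triple}\\
\textstyle\sum_{v}w(v)s_{uv}&\le1/k&&\text{for all }u\in V.\label{eq:size}
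\end{align}

To see that this is a relaxation, take a feasible solution and order its components topologically. Let $x$ indicate the deleted arcs, and let $s$ indicate the pairs in a common component. Set $p^z(u)$ to $0$, $1/2$, or $1$ according as the component of $u$ precedes, equals, or follows that of $z$. In these three cases, let $\bar u^z$ be $0$, $e_1/\sqrt2$, or $(e_1+e_2)/\sqrt2$. Then $d^z(u,v)=|p^z(u)-p^z(v)|$, and~\eqref{eq:arc} and~\eqref{eq:size} hold.

For~\eqref{eq:triple}, assume that $s_{uv}=0$. If $u,v,z$ lie in three different components, the term whose pivot is in the middle equals $1$. If exactly two of them share a component, the two terms with those pivots equal $1/2$ each. Thus the SDP value $\sigma$ is at most $\OPT$.

Fix an optimal SDP solution. For $U\subseteq V$ with $w(U)>0$, concatenate the vectors $\sqrt{w(z)/w(U)}\,\bar u^z$ over $z\in U$. This gives a negative type system on $U$. Its distances, and the potential that we use with it, are
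\[
d_U=\sum_{z\in U}\frac{w(z)}{w(U)}\,d^z,\qquad p_U=\sum_{z\in U}\frac{w(z)}{w(U)}\,p^z .
\]
By~\eqref{eq:arc}, $\vec d_U(u,v)\le2x_{uv}$ for every arc inside $U$. Balls in $U$ are taken with respect to $d_U$.

\subsection{Splitting a Piece with a Heavy Ball}

Let $\Delta=\eps/48$. Call $U$ \emph{splittable} if $w(U)>(1+\eps)/k$ and some ball of radius $\Delta$ in $U$ has weight greater than $1/k$. The next proof uses a median argument as in~\cite{ACMM}.

\begin{lemma}\label{lem:h}
If $U$ is splittable, we can find $h:U\to\mathbb R$ such that $h(u)-h(v)\le2x_{uv}$ for all arcs inside $U$, and the sets $\{h\le0\}$ and $\{h\ge\Delta\}$ both have weight at least $\Delta/k$.
\end{lemma}
\begin{proof}
Average~\eqref{eq:triple} over $u,v,z$ drawn independently from $U$ in proportion to $w$. By~\eqref{eq:size},
\[
3\,\E\, d_U(u,v)\ge1-\frac1{k\,w(U)}\ge\frac\eps2 .
\]
Thus $\E\,d_U(u,v)\ge8\Delta$.

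Let $A=\Ball(o,\Delta)$ have weight greater than $1/k$. Put $B=U\setminus\Ball(o,2\Delta)$ and $q=w(B)/w(U)$. Since $d_U\le1$, we have $\E\,d_U(u,v)\le4\Delta+2q$. So $q\ge2\Delta$, and both $A$ and $B$ have weight at least $2\Delta/k$.

Let $a$ and $b$ be weighted medians of $p_U$ on $A$ and on $B$. If $a\le b$, set
\[
h(u)=p_U(u)+d_U(o,u)-a-\Delta .
\]
Then $h\le0$ on $A\cap\{p_U\le a\}$, and $h\ge\Delta$ on $B\cap\{p_U\ge b\}$. If $a>b$, set
\[
h(u)=p_U(u)-d_U(o,u)-a+2\Delta .
\]
Then $h\ge\Delta$ on $A\cap\{p_U\ge a\}$, and $h\le0$ on $B\cap\{p_U\le b\}$. Each of these intersections has weight at least $\Delta/k$. In both cases, the triangle inequality gives $h(u)-h(v)\le\vec d_U(u,v)$.
\end{proof}

We now apply region growing in the form due to Seymour~\cite{Seymour}. Define
\[
\mu(v)=w(v)+\frac1{2\sigma}\sum_{a\in E:\ v\text{ is an end of }a}c_ax_a ,
\]
omitting the second term if $\sigma=0$. Then $\mu(V)\le2$. Let $H$ be the binary entropy function with natural logarithms, and put $y_0=\Delta/(2k)$.

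\begin{lemma}\label{lem:split}
If $U$ is splittable, we can partition it into $U_0$ and $U_1$, each of weight at least $\Delta/k$, so that the arcs from $U_1$ to $U_0$ cost at most
\[
\frac{24\sigma}\Delta\Big(1+\ln\ln\frac e{y_0}\Big)\,\mu(U)\,H\Big(\frac{\mu(U_0)}{\mu(U)}\Big).
\]
\end{lemma}
\begin{proof}
Take $h$ from Lemma~\ref{lem:h}. We choose $U_0=\{h\le\theta\}$ for some $\theta\in[0,\Delta)$, so the weight bounds hold. Let $\cost(\theta)$ be the cost of the arcs from $U_1$ to $U_0$, and let $y(\theta)=\mu(\{h\le\theta\})/\mu(U)$. Note that $y(0)\ge y_0$.

Assume first that $y(\Delta/2)\le1/2$. The function $\psi(y)=y\ln(e/y)$ is increasing on $(0,1]$. An arc $(u,v)$ is cut for $\theta\in[h(v),h(u))$, an interval of length at most $2x_{uv}$. For each nonnegative $\theta$ in this interval, $y(\theta)\ge\max(y_0,y(h(v)))$. Charging every arc to its head, we get
\begin{align*}
\int_0^{\Delta/2}\frac{\cost(\theta)}{\psi(y(\theta))}\,d\theta
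&\le4\sigma\sum_{v\in U}\frac{\mu(v)}{\psi(\max(y_0,y(h(v))))}\\
&\le4\sigma\mu(U)\int_0^1\frac{dy}{\psi(\max(y_0,y))}
\le4\sigma\mu(U)\Big(1+\ln\ln\frac e{y_0}\Big).
\end{align*}
For the second inequality, sort $U$ by $h$ and observe that the sum is at most a lower Riemann sum. Some $\theta\in[0,\Delta/2]$ has integrand at most $2/\Delta$ times the final bound. Since $\psi(y)\le3H(y)$ for $y\le1/2$, this $\theta$ has the required cost.

If $y(\Delta/2)>1/2$, use the same argument for the sets $\{h>\theta\}$ with $\theta\in[\Delta/2,\Delta)$, charging every arc to its tail. There are at most $n$ distinct threshold cuts, and we try all of them.
\end{proof}

\subsection{The Algorithm}

\begin{enumerate}
\item Start with the single piece $V$. While some piece $U$ is splittable, apply Lemma~\ref{lem:split}, delete the arcs from $U_1$ to $U_0$, and replace $U$ by these two pieces.
\item For each remaining piece $U$ with $w(U)>(1+\eps)/k$, sample levels $\tau$ for $(d_U,p_U)$, with threshold $\Delta$ and $K=8k^2/\eps$. Delete every arc $(u,v)$ inside $U$ with $\tau(u)<\tau(v)$.
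\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Step~1 makes fewer than $n$ splits, and afterwards every strongly connected component lies inside one piece. By the chain rule for entropy, the terms $\mu(U)H(\mu(U_0)/\mu(U))$ over all splits add up to
\[
\sum_{P}\mu(P)\ln\frac{\mu(V)}{\mu(P)}\le2\ln\frac{2k}\Delta ,
\]
where $P$ ranges over the final pieces. The inequality holds because $\mu(P)\ge w(P)\ge\Delta/k$. So Step~1 costs $O_\eps(\log k\log\log(4k))\,\sigma$.

After Step~2, $\tau$ is nonincreasing along the remaining arcs of each piece treated in that step. Thus every strongly connected component of such a piece lies in one level. These pieces are not splittable, so their balls of radius $\Delta$ have weight at most $1/k$. By item~3 of Lemma~\ref{lem:levels} and a union bound over the pieces, all levels have weight at most $(1+\eps)/k$ with probability at least $3/4$.

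By item~2 with $A=\{u\}$ and $B=\{v\}$, Step~2 deletes an arc $(u,v)$ with probability at most $2Dx_{uv}$. Its expected cost is at most $2D\sigma=O_\eps(\sqrt{\log n\log k})\,\sigma$. Markov's inequality and repetition complete the proof.
\end{proof}

\section{Reduction from Vertex Separators to Hypergraph Partitioning}\label{sec:vertex}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
We use the standard dual hypergraph. Given a graph $G=(V,E)$, take the node set $V\cup E$. Nodes in $V$ keep their weights, and nodes in $E$ have weight zero. For each $v\in V$, add a hyperedge $e_v$ of cost $c_v$, consisting of $v$ and the edges incident to $v$.

Let $T$ be a feasible vertex separator. Form one part from each component of $G-T$ together with the edges that touch it, and make all other nodes singletons. This partition is feasible, and it cuts $e_v$ only if $v\in T$.

Conversely, given a partition, delete every $v$ for which $e_v$ is cut. If two remaining vertices $u,v$ are adjacent, then $e_u$ and $e_v$ share a node, so $u$ and $v$ lie in the same part. Hence each remaining component lies in one part. The hypergraph has at most $n^2$ nodes, and Theorem~\ref{thm:hyper} applies.
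\end{proof}

\section{Algorithm for Group Feedback Vertex Set}\label{sec:group}

We move the labels from vertices to edges. For an edge $a=(u,v)$, put $\gamma_{a,u}=1$ and $\gamma_{a,v}=\gamma_{uv}$. A labeling $\ell:E\to\Gamma$ \emph{satisfies} a vertex $v$ if $\ell(a)\gamma_{a,v}$ is the same for all edges $a$ at $v$.

Deleting the unsatisfied vertices gives a feasible solution: label each remaining vertex by its common value. Conversely, given a feasible solution with vertex labels $\ell_0$, set $\ell(a)=\ell_0(v)\gamma_{a,v}^{-1}$ for any undeleted end $v$ of $a$, and label the other edges arbitrarily. This is well defined and satisfies all undeleted vertices. So the problem is to minimize the cost of the unsatisfied vertices.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
We may assume that there are no isolated vertices. For $v\in V$ and $i\in\Gamma$, let
\[
A_{v,i}=\{(a,\,i\gamma_{a,v}^{-1}):a\text{ is an edge at }v\}\subseteq E\times\Gamma .
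\]
The SDP finds a negative type system on $E\times\Gamma$ and numbers $y_v$ that minimize $\sum_vc_vy_v$. It requires that $d((a,i),(a,j))=1$ for $i\ne j$, and that each $A_{v,i}$ has diameter at most $y_v$.

This is a relaxation. Given $\ell$, map $(a,i)$ to $e_{i\ell(a)^{-1}}/\sqrt2$. If $v$ is satisfied, all points of $A_{v,i}$ receive the same vector, and otherwise their diameter is at most $1$.

Sample padded separators with $p=0$, $\Delta=1$, and $K=2k$. In each round, an unlabeled edge $a$ takes label $i$ if $(a,i)$ is the only point of $\{a\}\times\Gamma$ in the sample $S$. Write $P_i=\Pr((a,i)\in S)$. By property~2, a round labels an unlabeled edge $a$ with probability at least
\[
\sum_iP_i-\frac1K\sum_{i\ne j}\frac{P_i+P_j}2\ge\frac12\sum_iP_i .
\]
In particular, the expected number of rounds is polynomial.

Fix a vertex $v$ and an edge $a$ at $v$. Call a round \emph{bad} if $S$ meets some $A_{v,i}$ without containing it. By property~3,
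\[
\Pr(\text{a round is bad})\le(e^{Dy_v}-1)\sum_i\Pr(A_{v,i}\subseteq S)\le(e^{Dy_v}-1)\sum_iP_i .
\]
Suppose that no round is bad up to and including the one that labels $a$. Then all edges at $v$ are labeled in that round, and $v$ is satisfied. The expected number of these rounds is at most $2/\sum_iP_i$. So $v$ is unsatisfied with probability at most
\[
\min\big(1,\,2(e^{Dy_v}-1)\big)\le4Dy_v .
\]
The expected cost is at most $4D\cdot\OPT$, and $D=O(\sqrt{\log n\log k})$.
\end{proof}

\section{Lower Bound on the Distortion}\label{sec:lower}

We show that Theorem~\ref{thm:sep} is optimal for fixed $\Delta\le1/3$. By Lemma~\ref{lem:levels}, it suffices to prove the bound for partitions. This is a statement about the rounding tool, and we do not claim a matching hardness of approximation.

\begin{theorem}
Let $X=\{0,1\}^m$ with $\bar u=u/\sqrt m$, where $m\ge38$. Let $n=2^m$ and $8\le K\le n$. Suppose that a random partition of $X$ cuts every set of diameter $r$ with probability at most $Dr$, and joins every pair at distance at least $1/3$ with probability at most $1/K$. Then $D=\Omega(\sqrt{\log n\log K})$.
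\end{theorem}
\begin{proof}
Let $\nu$ be the uniform measure, and let $P(u)$ be the part containing $u$. By Hoeffding's inequality, the points within distance $1/3$ of $u$ have measure at most $e^{-m/18}$. Put $\kappa=\min(K,e^{m/18})\ge8$. Then $\E\,\nu(P(u))\le2/\kappa$. So in expectation, at least half of the points lie in parts of measure at most $4/\kappa\le1/2$.

For a set $P$ and $u\in P$, let $h_P(u)$ count the neighbors of $u$ outside $P$. Talagrand~\cite{Talagrand} proved that there is an absolute constant $c>0$ such that
\[
\int_P\sqrt{h_P}\,d\nu\ge c\,\nu(P)\sqrt{\ln(1/\nu(P))}\qquad\text{whenever }0<\nu(P)\le1/2 .
\]
Since $h_P\le m$, at least a $c\sqrt{\ln(\kappa/4)/m}$ fraction of each such small part has a neighbor in another part.

A point together with its neighbors forms a set of diameter $2/m$. Averaging over these sets gives
\[
\frac{2D}m\ge\frac c2\sqrt{\frac{\ln(\kappa/4)}m}.
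\]
Finally, $\ln(\kappa/4)=\Omega(\log K)$ because $\kappa\ge8$ and $K\le2^m$.
\end{proof}

\end{document}
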